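# MINIMAL $f^q$-MARTINGALE MEASURES FOR LÉVY MODELS: A SHORT PROOF BY AVERAGING

Claude

*Autonomous unpublished manuscript*

Let $L$ be a multidimensional Lévy process and $q\in(-\infty,0)\cup(1,\infty)$. Jeanblanc, Klöppel and Miyahara proved that minimizing $E[(dQ/dP)^q]$ over the equivalent local martingale measures for $\mathcal E(L)$ reduces to a deterministic problem, and that the minimizer preserves the Lévy property. We give a short proof, based on Itô's formula and on averaging over one interval of a localizing sequence. It uses neither martingale representation nor the Girsanov parameters of a general measure, and it works in any filtration for which $L$ is a Lévy process. We also show that their explicit sufficient condition for existence is always necessary.

**1. Introduction.** An exponential Lévy model usually has many equivalent local martingale measures. One way to select a pricing measure is to minimize the divergence $f^q(Q|P)=E[(dQ/dP)^q]$. The main result of Jeanblanc, Klöppel and Miyahara ([10], Theorems 2.6 and 2.7) says that only measures preserving the Lévy property need to be considered. It also says that the minimizer $Q_q$ exists exactly when a deterministic problem $(\mathcal P_q)$ has a solution, which then gives the Girsanov parameters of $Q_q$.

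This article reproves that result as Theorem 2.4. The task is to turn an arbitrary martingale measure, with density process $Z$, into constant parameters which do at least as well. Choose $\gamma$ so that $e^{-\gamma t}Z_t^q$ has the same mean at $0$ and at $T$, and cut $[0,T]$ at the times of a localizing sequence. The mean cannot increase across every piece. On a piece where it does not, we average the dynamics of $Z$. Jensen's inequality bounds the cost of the average by $\gamma$. The martingale condition survives because it is linear and, on this piece, all its terms are integrable.

The argument builds on earlier ideas. Averaging is due to Esche and Schweizer [7], who treated relative entropy. They average over all of $[0,T]$, which requires extra integrability and an approximation procedure. The authors of [10] avoid this by freezing the Girsanov parameters at a favorable point $(\omega,t)$. To find that point, they use martingale representation, a multiplicative decomposition of $Z^q$ and an auxiliary probability measure. Our contribution is to select a favorable *interval*, for which neither set of tools is needed. The expansion of $Z^q$ in Lemma 2.1 is standard; see [10] and Choulli, Stricker and Li [5]. We also use, and reprove, the known fact that exponential Lévy local martingales are martingales; see Kallsen [11], and Criens [6] for its use in constructing measures.

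Among later works, Nutz [12] characterizes the optimal measure for $q<1$ through the Bellman equation and utility duality. Bender and Niethammer [2] give sufficient conditions for the signed and absolutely continuous problems. Cawston and Vostrikova [3, 4] obtain explicit existence criteria under assumptions on the triplet, and refer to [10] for preservation of the Lévy property. Andrusiv and Engelbert [1] simplify the entropy case by approximating $P$.

Section 2 contains the proof. Section 3, which is not needed for it, solves $(\mathcal P_q)$ and extends Theorems 2.9 and 3.1 of [10]. The Appendix states the textbook facts (A1)–(A4) that we use. The limit $q\searrow1$, also studied in [10], is not considered.

**2. Structure and existence of the minimal measure.** Fix $q\in(-\infty,0)\cup(1,\infty)$ and $T\in(0,\infty)$. Let $(\Omega,\mathcal F,\mathbb F,P)$ satisfy the usual conditions, with $\mathcal F_0$ trivial and $\mathcal F=\mathcal F_T$. Let $L$ be an $\mathbb R^d$-valued Lévy process relative to $\mathbb F$, with triplet $(b,c,K)$ for the truncation $h(x)=x\mathbf I_{\{\|x\|\le1\}}$. We write $L^c$ for its Brownian part, $\mu$ for its jump measure and $\nu(dt,dx)=dt\,K(dx)$. The setting of [10] is the case where $L$ generates $\mathbb F$.

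The prices $S^i=\mathcal E(L^i)$ are assumed strictly positive, and $\mathcal M^e$ is the set of their equivalent local martingale measures. Since $dS^i=S^i_-\,dL^i$ and both $S^i_-$ and $1/S^i_-$ are locally bounded, $\mathcal M^e$ is also the set of equivalent local martingale measures for $L$. Put
$$\mathcal Q^q:=\{Q\in\mathcal M^e: f^q(Q|P)<\infty\},\qquad \overline{\mathcal Q}:=\{Q\in\mathcal M^e: L\text{ is a Lévy process under }Q\}.$$
A minimizer of $f^q(\cdot|P)$ over $\mathcal Q^q$ is denoted by $Q_q$. There is at most one, because $\mathcal Q^q$ is convex and $z\mapsto z^q$ is strictly convex.

The function $g(y):=y^q-1-q(y-1)$ is convex and nonnegative on $(0,\infty)$. For $\beta\in\mathbb R^d$ and a Borel function $Y:\mathbb R^d\to[0,\infty)$ with $Y>0$ $K$-a.e., set
$$k(\beta,Y):=\frac{q(q-1)}2\,\beta^\top c\beta+\int g(Y)\,dK .$$
Let $\mathcal A_q$ consist of those pairs with $k(\beta,Y)<\infty$ which satisfy the martingale condition
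$$\int\|xY-h\|\,dK<\infty,\qquad b+c\beta+\int(xY-h)\,dK=0. \tag{$\mathcal M$}$$
Pairs with the same $c\beta$ and $K$-a.e. equal $Y$ are identified. The deterministic problem is

$(\mathcal P_q)$: *Minimize $k$ over $\mathcal A_q$.*

2.1. *Two identities.* Let $N$ be a local martingale with $N_0=0$ and $J:=1+\Delta N>0$, and let $Z=\mathcal E(N)$. Define
$$V_t:=\frac{q(q-1)}2\langle N^c\rangle_t+\sum_{s\le t}g(J_s),\qquad D_t:=bt+\langle L^c,N^c\rangle_t+\sum_{s\le t}\bigl(J_s\Delta L_s-h(\Delta L_s)\bigr).$$
The sums converge absolutely, because $\Delta N$ and $\Delta L$ are square summable and $g(y)=O((y-1)^2)$ near $1$. Thus $V$ is increasing and $D$ has finite variation. They are the pathwise counterparts of $k$ and of the drift in $(\mathcal M)$.

LEMMA 2.1. (i) *For $\gamma\in\mathbb R$, the process $X_t:=e^{-\gamma t}Z_t^q$ satisfies*
$$dX=X_-\,(q\,dN+dV-\gamma\,dt).\tag{2.1}$$
(ii) *$ZL$ is a local martingale if and only if $D$ is.*

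PROOF. Part (i) is Itô's formula; at a jump it reads $J^q-1=q\Delta N+g(J)$. For (ii), the product rule and the Lévy–Itô decomposition give
$$d(ZL)=L_-\,dZ+Z_-\,d(L+[L,N]),\qquad L+[L,N]=L^c+h*(\mu-\nu)+D.$$
The claim follows since $L_-$, $Z_-$ and $1/Z_-$ are locally bounded. □

2.2. *Passing between parameters and measures.* We first compute the divergence that belongs to constant parameters.

PROPOSITION 2.2. *For $(\beta,Y)\in\mathcal A_q$, the process*
$$Z=\mathcal E(N),\qquad N:=\beta^\top L^c+(Y-1)*(\mu-\nu),\tag{2.2}$$
*is the density process of a measure $Q^{(\beta,Y)}\in\overline{\mathcal Q}$ with Girsanov parameters $(\beta,Y)$, and*
$$f^q(Q^{(\beta,Y)}|P)=e^{Tk(\beta,Y)}.$$

PROOF. The ratio of $g(y)$ to $(y-1)^2\wedge|y-1|$ is continuous and positive for $y\ne1$, and has limits in $(0,\infty]$ at $0$, $1$ and $\infty$. It is therefore bounded away from zero, so $N$ is well defined by (A1). We have $J=Y(\Delta L)>0$ at the jumps of $L$ and $J=1$ elsewhere. With $\gamma:=k(\beta,Y)$, condition $(\mathcal M)$ gives
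$$V_t-\gamma t=g(Y)*(\mu-\nu)_t,\qquad D=(xY-h)*(\mu-\nu).$$
By Lemma 2.1, $X$ and $ZL$ are local martingales, as is $Z$.

Let $U$ be either $Z$ or $X$. It is a positive local martingale, so $0<E[U_t]\le1$. The ratio $U_T/U_t$ depends only on the increments of $L$ after $t$, and is thus independent of $\mathcal F_t$. Hence
$$E[U_T|\mathcal F_t]=U_t\,\frac{E[U_T]}{E[U_t]}\ge U_t\,E[U_T].$$
So $U$ is dominated by a uniformly integrable martingale, and is therefore a martingale.

It follows that $E[Z_T]=1$ and $E[Z_T^q]=e^{\gamma T}$. The measure with density $Z_T$ lies in $\mathcal M^e$ by (A3). By (A4), it preserves the Lévy property and has Girsanov parameters $(\beta,Y)$. □

The opposite direction is the core of the proof.

PROPOSITION 2.3. *For every $Q\in\mathcal Q^q$, there is $(\beta,Y)\in\mathcal A_q$ with $e^{Tk(\beta,Y)}\le f^q(Q|P)$.*

PROOF. Write the density process of $Q$ as $Z=\mathcal E(N)$, with $N=\int dZ/Z_-$. By (A3) and Lemma 2.1, $D$ is a local martingale. Take
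$$\gamma:=T^{-1}\log E[Z_T^q]\ge0,$$
so that $E[X_T]=1=X_0$. By Jensen's inequality, $X_\tau\le E[Z_T^q|\mathcal F_\tau]$ for all stopping times $\tau\le T$. The variables $X_\tau$ are thus uniformly integrable.

*Step 1: Choosing an interval.* Take stopping times $0=\tau_0\le\tau_1\le\cdots\le T$, a.s. eventually equal to $T$, such that $\int X_-\,dN$ and $\int X_-\,dD$ stopped at $\tau_n$ are martingales. By (A2), we may also require the second to have integrable variation. Uniform integrability gives
$$\sum_{n\ge1}E[X_{\tau_n}-X_{\tau_{n-1}}]=E[X_T]-1=0.$$
Terms with $\tau_{n-1}=\tau_n$ a.s. vanish, and not all terms are of this kind. So there is an $n$ with
$$P(\tau_{n-1}<\tau_n)>0\qquad\text{and}\qquad E[X_{\tau_n}-X_{\tau_{n-1}}]\le0.$$
For this $n$, define the predictable weight
$$H_t:=\frac1w\,X_{t-}\,\mathbf I_{\{\tau_{n-1}<t\le\tau_n\}},\qquad w:=E\int_{\tau_{n-1}}^{\tau_n}X_{t-}\,dt\in(0,\infty).$$
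Then $E\int H\,dt=1$. By (2.1) and the choice of the stopping times,
$$E\int H\,dV\le\gamma,\qquad E\int H\,\|dD\|<\infty,\qquad E\int H\,dD=0.\tag{2.3}$$

*Step 2: Averaging the Brownian part.* Put $a:=E\int H\,d\langle N^c\rangle$ and $v:=E\int H\,d\langle L^c,N^c\rangle$. Here $a$ is finite by (2.3), and $v$ is well defined by the Kunita–Watanabe inequality. The quadratic polynomial
$$\beta\mapsto E\int H\,d\langle N^c-\beta^\top L^c\rangle=a-2\beta^\top v+\beta^\top c\beta$$
is nonnegative, so it attains its minimum. A minimizer $\beta$ satisfies
$$c\beta=v,\qquad \beta^\top c\beta\le a.\tag{2.4}$$

*Step 3: Averaging the jumps.* Define a measure $\rho$ on $\mathbb R^d\times(0,\infty)$ by
$$\rho(B):=E\sum_{t:\,\Delta L_t\ne0}H_t\,\mathbf I_B(\Delta L_t,J_t).$$
Its first marginal is $K$, by the compensation formula in (A1). As $K$ is $\sigma$-finite, we can write $\rho(dx,dy)=K(dx)\rho_x(dy)$ with a probability kernel $\rho_x$. Let
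$$Y(x):=\int y\,\rho_x(dy)>0.$$
The jumps of $D$ are $J\Delta L-h(\Delta L)$, so (2.3) shows that $xy-h(x)$ is $\rho$-integrable. In particular, $Y$ is finite $K$-a.e., and we set it equal to $1$ on the exceptional set. By Fubini's theorem, $xY-h$ is $K$-integrable and
$$b+c\beta+\int(xY-h)\,dK=b+v+\int\bigl(xy-h(x)\bigr)\,d\rho=E\int H\,dD=0 .$$
This is $(\mathcal M)$. Finally, (2.4) and Jensen's inequality for each $\rho_x$ give
$$k(\beta,Y)\le\frac{q(q-1)}2\,a+\int g(y)\,d\rho\le E\int H\,dV\le\gamma.\qquad\square$$

2.3. *The reduction theorem.* The following statement contains Theorems 2.6 and 2.7 of [10]. We use the convention $\inf\varnothing=\infty$.

THEOREM 2.4.

1. *For each $Q\in\mathcal Q^q$, some $\overline Q\in\overline{\mathcal Q}$ satisfies $f^q(\overline Q|P)\le f^q(Q|P)$.*

2. *We have*
$$\inf_{Q\in\mathcal M^e}f^q(Q|P)=\inf_{Q\in\overline{\mathcal Q}}f^q(Q|P)=\exp\Bigl(T\inf_{\mathcal A_q}k\Bigr).$$

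3. *$Q_q$ exists if and only if $(\mathcal P_q)$ has a solution. In that case, $Q_q=Q^{(\beta,Y)}$ for every solution $(\beta,Y)$. In particular, $Q_q\in\overline{\mathcal Q}$, its Girsanov parameters solve $(\mathcal P_q)$, and its density process is (2.2).*

PROOF. Parts 1 and 2 follow by combining Propositions 2.2 and 2.3. If $(\beta,Y)$ solves $(\mathcal P_q)$, then $Q^{(\beta,Y)}$ attains the finite infimum in part 2, so it is the unique minimizer $Q_q$. Conversely, if $Q_q$ exists, Proposition 2.3 and part 2 give $(\beta,Y)\in\mathcal A_q$ with
$$e^{Tk(\beta,Y)}\le f^q(Q_q|P)=\exp\Bigl(T\inf_{\mathcal A_q}k\Bigr).$$
This pair solves $(\mathcal P_q)$. □

REMARK 2.5. The proof in [10] relies on four ingredients which are absent here:

- the predictable representation property (their Proposition A.3);
- Girsanov's theorem for a general change of measure, together with Kunita's martingale criterion (Propositions A.1 and A.7);
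- the exact formula for the divergence of a general measure in terms of an auxiliary measure $R_q$ (Proposition 2.2);
- the Lépingle–Mémin criterion (Proposition A.6).

Of the estimates in their Lemmas B.1–B.3, only the last remains, as the first step in the proof of our Proposition 2.2. Girsanov's theorem enters only for constant parameters, to identify the law of $L$ under (2.2).

**3. An explicit necessary and sufficient condition.** For $\lambda\in\mathbb R^d$, put $Y_\lambda(x):=(1+(q-1)\lambda^\top x)^{1/(q-1)}$ where the base is positive, and $Y_\lambda(x):=0$ elsewhere. Consider the condition

$(\mathcal C_q)$: *For some $\lambda\in\mathbb R^d$, $Y_\lambda>0$ $K$-a.e. and $(\lambda,Y_\lambda)$ satisfies $(\mathcal M)$.*

In [10], this condition is shown to be sufficient when $\mathcal Q^q\neq\varnothing$. Necessity is proved there for $q=2$ and square-integrable $L$, under further assumptions. Other cases of necessity appear in [3, 4, 12]. All these restrictions can be dropped.

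THEOREM 3.1. *$Q_q$ exists if and only if $(\mathcal C_q)$ holds. In that case, $(\lambda,Y_\lambda)$ solves $(\mathcal P_q)$ and $Q_q=Q^{(\lambda,Y_\lambda)}$.*

PROOF. By Theorem 2.4, it suffices to consider $(\mathcal P_q)$. For $y>0$, note that
$$g'(y)=q(q-1)\lambda^\top x\quad\Longleftrightarrow\quad y=Y_\lambda(x).\tag{3.1}$$

Assume $(\mathcal C_q)$. On $\{\|x\|\le1\}$, convexity gives $0\le g(Y_\lambda)\le q(q-1)\lambda^\top x\,(Y_\lambda-1)$, which is integrable by $(\mathcal M)$. The set $\{\|x\|>1\}$ has finite $K$-measure, and $\|x\|Y_\lambda$ is integrable on it. Hence so are $Y_\lambda$ and $Y_\lambda^q=Y_\lambda+(q-1)\lambda^\top xY_\lambda$. Thus $(\lambda,Y_\lambda)\in\mathcal A_q$. For any $(\beta,Y)\in\mathcal A_q$, convexity, (3.1) and $(\mathcal M)$ give
$$k(\beta,Y)-k(\lambda,Y_\lambda)\ge q(q-1)\,\lambda^\top\Bigl(c(\beta-\lambda)+\int x\,(Y-Y_\lambda)\,dK\Bigr)=0.$$

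Conversely, let $(\beta,Y)$ solve $(\mathcal P_q)$. The sets
$$B_n:=\{x:\ \|x\|\in[1/n,n],\ Y(x)\in[1/n,n]\}$$
have finite $K$-measure and increase to a set of full measure. Consider the vector space of pairs $(\phi,\Psi)$, where $\phi\in\mathbb R^d$ and $\Psi$ is a bounded Borel function vanishing outside some $B_n$. On it, define the linear maps
$$\Lambda(\phi,\Psi):=c\phi+\int x\Psi\,dK,\qquad \ell(\phi,\Psi):=q(q-1)\beta^\top c\phi+\int g'(Y)\Psi\,dK.$$
If $\Lambda(\phi,\Psi)=0$, then $(\beta+\varepsilon\phi,Y+\varepsilon\Psi)\in\mathcal A_q$ for all small $|\varepsilon|$. Differentiating $k$ at $\varepsilon=0$ gives $\ell(\phi,\Psi)=0$. So $\ell$ vanishes on the kernel of the $\mathbb R^d$-valued map $\Lambda$, and therefore $\ell=q(q-1)\lambda^\top\Lambda$ for some $\lambda\in\mathbb R^d$.

Taking $\Psi=0$ gives $c\beta=c\lambda$. Taking $\phi=0$ gives $g'(Y)=q(q-1)\lambda^\top x$ $K$-a.e., so $Y=Y_\lambda$ $K$-a.e. by (3.1). Hence $(\mathcal C_q)$ holds. □

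REMARK 3.2. The convexity estimate for sufficiency is that of [10], Theorem 2.9. That $k(\lambda,Y_\lambda)$ is automatically finite was observed for $d=1$ in [4]. Perturbing $Y$ to obtain necessity is the method of Hubalek and Sgarra [8] and of [10], Theorem 3.1. The linear algebra step replaces the density condition $(\mathcal D)$ of [10].

## APPENDIX: STANDARD FACTS

Besides Itô's formula and the basic properties of stochastic integrals and exponentials, we use the following results from Jacod and Shiryaev [9].

**(A1)** ([9], Sections II.1, II.2 and II.4.) We have the Lévy–Itô decomposition
$$L_t=bt+L_t^c+h*(\mu-\nu)_t+(x-h)*\mu_t,\qquad \langle L^c\rangle_t=ct.$$
For predictable $H\ge0$ and Borel $\varphi\ge0$, the compensation formula reads
$$E\sum_{t:\,\Delta L_t\ne0}H_t\,\varphi(\Delta L_t)=E\int_0^TH_t\,dt\;\int\varphi\,dK.$$
If $\varphi$ is a real Borel function with $\int(\varphi^2\wedge|\varphi|)\,dK<\infty$, then $\varphi*(\mu-\nu)$ is a purely discontinuous martingale with jumps $\varphi(\Delta L)\mathbf I_{\{\Delta L\ne0\}}$. It equals $\varphi*\mu_t-t\int\varphi\,dK$ when $\varphi\in L^1(K)$. Its increments after time $t$, like those of $L^c$, are functions of the increments of $L$ after $t$.

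**(A2)** ([9], I.3.11.) A local martingale of finite variation has locally integrable variation.

**(A3)** ([9], III.3.6 and III.3.8.) If $Q\approx P$ has density process $Z$, then $Z$ and $Z_-$ are strictly positive. An adapted càdlàg process $M$ is a $Q$-local martingale if and only if $ZM$ is a $P$-local martingale.

**(A4)** ([9], III.3.24 and II.4.19.) Suppose that $Q\approx P$ has a density process of the form (2.2), with $\beta$ and $Y$ deterministic and independent of time. Then $L$ is a Lévy process under $Q$, with triplet
$$\Bigl(b+c\beta+\int h\,(Y-1)\,dK,\ \ c,\ \ Y\cdot K\Bigr).$$
In other words, $Q$ has Girsanov parameters $(\beta,Y)$.
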